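\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\G}{\mathcal G}
\newcommand{\Pol}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{A short construction of non-zonal steady solutions to the\\ 2D Euler equations on the rotating unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Nualart's theorem that the zonal Rossby--Haurwitz flow of degree 2 is a limit, in an analytic norm, of non-trivial non-zonal steady Euler flows. The two spherical harmonic coefficients that the theorem evaluates can in fact be prescribed at will, so they need not be computed. This follows from a sign argument at one pole of the sphere. The solutions then come from a single application of the implicit function theorem, in a space whose elements are already analytic.
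\end{abstract}

\section{Introduction}
We study the Euler equations for an incompressible fluid on the unit sphere $\Sph$, which rotates about its polar axis. In terms of the stream function $\Psi$, they are
\begin{equation}\label{euler}
\partial_t\Omega+U\cdot\nabla(\Omega-4\gamma Y_1^0)=0,\qquad U=\nabla^\perp\Psi,\qquad \Delta\Psi=\Omega .
\end{equation}
Here $Y_n^m$ are the real orthonormal spherical harmonics, and $\gamma\in\R$ is $\sqrt{\pi/3}$ times the angular velocity of the sphere. One obtains a steady solution whenever
\begin{equation}\label{steady}
\Delta\Psi-4\gamma Y_1^0=F(\Psi)
\end{equation}
with $F\in C^1(\R)$. For $F(s)=-6s$, this equation is solved by the zonal Rossby--Haurwitz stream function of degree 2,
\[
\Psi_*=\beta Y_2^0+\gamma Y_1^0 .
\]
Adding to $\Psi_*$ a zonal function (one that does not depend on the longitude), or a spherical harmonic of degree 2, gives another steady state. Following \cite{Nualart}, we call a stream function \emph{non-trivial} if it is not the sum of a zonal function and a harmonic of degree 2.

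Nualart \cite{Nualart} showed that non-trivial steady states accumulate at $\Psi_*$ in the Gevrey norm
\begin{equation}\label{gevrey}
\norm{u}_{\G_\lambda}^2=\sum_{n\ge0}\sum_{|m|\le n}\mu_n^2e^{2\lambda\mu_n^{1/2}}|\langle u,Y_n^m\rangle|^2,\qquad \mu_n=n^2+n+1 ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Sph)$. (The term $n=0$ is omitted in \cite{Nualart}; keeping it only enlarges the norm.) We prove the following stronger statement.

\begin{theorem}\label{main}
Let $\beta^2+\gamma^2>0$, $\lambda>0$ and $\kappa_4,\kappa_6\in\R$. There are $\e_0,M>0$ such that, for each $0<\e\le\e_0$, there exist $\Psi_\e\in C^\omega(\Sph)$ and a real polynomial $F_\e$ with
\[
\Delta\Psi_\e-4\gamma Y_1^0=F_\e(\Psi_\e),\qquad \norm{\Psi_\e-\Psi_*}_{\G_\lambda}\le M\e,
\]
and
\[
\langle\Psi_\e,Y_4^2\rangle=\kappa_4\e^2,\qquad \langle\Psi_\e,Y_6^2\rangle=\kappa_6\e^2 .
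\]
If $(\kappa_4,\kappa_6)\ne(0,0)$, then $\Psi_\e$ is non-zonal and non-trivial.
\end{theorem}

The main theorem of \cite{Nualart} is one choice of $\kappa_4$ and $\kappa_6$.

\begin{corollary}[{\cite[Theorem 1.1]{Nualart}}]\label{cor}
Let $\beta^2+\gamma^2>0$. There is $c_{\gamma,\beta}>0$ such that, for all small $\e>0$, equation \eqref{steady} has a non-zonal, non-trivial solution $\Psi_\e\in C^\omega(\Sph)$, $F_\e\in C^\omega(\R)$ with $\norm{\Psi_\e-\Psi_*}_{\G_\lambda}=O(\e)$ and
\begin{align*}
\langle\Psi_\e,Y_6^2\rangle&=-\beta^2\frac1{36}\frac{45}{11\pi\sqrt{182}}\,c_{\gamma,\beta}\,\e^2+O(\e^3),\\
\langle\Psi_\e,Y_4^2\rangle&=-\frac1{14}\left(\frac{3\sqrt3}{154\pi}(11\gamma^2-5\beta^2)-\beta^2\frac1{7\pi}\frac{30\gamma^2}{7\gamma^2+15\beta^2}\right)c_{\gamma,\beta}\,\e^2+O(\e^3).
\end{align*}
\end{corollary}

Indeed, fix any $c_{\gamma,\beta}>0$ and let $\kappa_6,\kappa_4$ be the two coefficients of $\e^2$ above. Then $\kappa_6\ne0$ if $\beta\ne0$, and $\kappa_4\neq0$ if $\beta=0$. We obtain the corollary for every $\lambda>0$ and with no $O(\e^3)$ errors.\footnote{We refer throughout to the arXiv version of \cite{Nualart}. Inserting the value of $b_0$ from its Section 3.1.3 into the $Y_4^2$ coefficient displayed there gives $30\sqrt3$ where the statement has $30$. Theorem \ref{main} covers both values.}

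\subsection{Perspectives}
We recall the closest earlier work and then explain what changes in our proof.

\subsubsection{Flat domains}
Non-shear steady states close to a shear flow are an obstruction to nonlinear inviscid damping. Lin and Zeng \cite{LZ} found such states near the Couette flow in low regularity. Coti Zelati, Elgindi and Widmayer \cite{CEW} found analytic ones near the Kolmogorov flow on the square torus. They add an element of the kernel of the linearized elliptic operator, perturb $F$ by a polynomial, and adjust its coefficients inside a contraction argument in $H^2$. Analyticity is proved afterwards. He, Huang and Yang \cite{HHY} recently carried out this construction with a cubic polynomial in another symmetry class. Implicit function theorems in which $F$ is allowed to vary appear in \cite{CS,EFN}, and Elgindi and Huang \cite{EH} use a Lyapunov--Schmidt reduction near the cellular flow.

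\subsubsection{The rotating sphere}
Constantin and Germain \cite{CG} proved rigidity results for \eqref{steady} and constructed non-zonal solutions by bifurcation under finite symmetry groups; see also \cite{Cacchio}. Nualart \cite{Nualart} obtained Corollary \ref{cor} by adapting the method of \cite{CEW}, and we know of no other proof. His argument constructs two coefficients of a cubic $F_\e$ as power series in $\e$ and runs a contraction with numerical Lipschitz bounds. It then expands products of spherical harmonics to find the two modes, and ends with analytic elliptic regularity and a differential inequality in $\lambda$.

\subsubsection{Contributions of the paper}
From \cite{CEW,Nualart} we keep the ansatz $F_\e(s)=-6s+\e f(s)$ with $f$ a polynomial, the kernel element $Y_2^2$ and the symmetry class. The steps listed above are replaced as follows.
\begin{itemize}
\item We do not fix $f$ in advance. The two solvability conditions and the two desired modes are four linear conditions on $f$ at leading order, and Lemma \ref{onto} shows that they are independent. No product of harmonics is expanded and no determinant is evaluated.
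\item We scale the zonal and non-zonal corrections differently, so that the problem is linear at $\e=0$ and the implicit function theorem applies at once. Dividing out a power of $\e$ in this way is the classical device of \cite{CR}.
\item We work in an elementary Banach algebra of analytic functions, so no regularity theory is needed. Its norm is modelled on Bernstein's description of analyticity by polynomial approximation, and it takes the place of the Gevrey algebras of \cite{CRT}.
\end{itemize}
Our $F_\e$ has degree bounded independently of $\e$ but need not be cubic, which Corollary \ref{cor} does not require. Beyond basic facts on spherical harmonics, the proof uses the implicit function theorem, the Weierstrass approximation theorem and the embedding $H^2(\Sph)\subset C^0(\Sph)$.

\subsection{Organization of the article}
Section \ref{prelim} fixes notation and introduces the algebra. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{rigid} is an independent complement on the second theorem of \cite{Nualart}, which concerns rigid rotations.

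\section{Preliminaries}\label{prelim}
\subsection{Spherical harmonics}
We write points of $\Sph$ as $(x,y,z)=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$, so that the area element is $\mathrm dz\dd\varphi$. The functions $Y_n^m$, $|m|\le n$, form an orthonormal basis of $L^2(\Sph)$ and satisfy $\Delta Y_n^m=-\lambda_nY_n^m$ with $\lambda_n=n(n+1)$; see \cite{AH}. They depend on $\varphi$ through $\cos m\varphi$ if $m\ge0$ and through $\sin|m|\varphi$ if $m<0$. Up to non-zero constant factors,
\begin{equation}\label{harm}
Y_1^0\propto z,\qquad Y_2^0\propto 3z^2-1,\qquad Y_n^2\propto(1-z^2)P_n''(z)\cos2\varphi,
\end{equation}
where the Legendre polynomial $P_n$ has degree $n$ and the parity of $n$. The harmonics of degree at most $n$ span the restrictions to $\Sph$ of the polynomials in $(x,y,z)$ of degree at most $n$. Those restrictions that are even in $x$ and even in $y$ form the space
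\[
\Pol_n=\operatorname{span}\{Y_k^m:\ 0\le m\le k\le n,\ m\text{ even}\}.
\]
In particular $\Pol_j\Pol_k\subset\Pol_{j+k}$. We denote the zonal and non-zonal parts of $u$, and the partial inverse of $\Delta+6$, by
\[
\bar u=\frac1{2\pi}\int_0^{2\pi}u\dd\varphi,\qquad u^\sharp=u-\bar u,\qquad
Ru=\sum_{n\ne2}\sum_{|m|\le n}\frac{\langle u,Y_n^m\rangle}{6-\lambda_n}Y_n^m .
\]

\subsection{An algebra of analytic functions}
Fix $\lambda>0$ and put $\rho=2e^\lambda$. Let $X$ consist of the functions $u\in C^0(\Sph)$ for which
\[
\norm{u}_X=\inf\Big\{\sum_{n\ge0}\rho^n\norm{v_n}_{L^\infty}:\ u=\sum_{n\ge0}v_n,\ v_n\in\Pol_n\Big\}
\]
is finite. Note that $X$ contains every $\Pol_n$, and that its elements are orthogonal to $Y_2^{-2}$ and $Y_2^{\pm1}$. Hence
\begin{equation}\label{inverse}
(\Delta+6)Rg=g\qquad\text{for all }g\in X\text{ with }\langle g,Y_2^0\rangle=\langle g,Y_2^2\rangle=0.
\end{equation}

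\begin{lemma}\label{algebra}
The space $X$ is a Banach algebra on which $u\mapsto\bar u$ and $R$ are bounded. Every $u\in X$ is real analytic, and $\norm{u}_{\G_\lambda}\le C\norm{u}_X$ with $C=C(\lambda)$.
\end{lemma}

\begin{proof}
The sequences $v_n\in\Pol_n$ with $\sum\rho^n\norm{v_n}_{L^\infty}<\infty$ form a Banach space, and summation maps it continuously into $C^0$. Since $X$ is the quotient by the kernel of this map, it is a Banach space. The Cauchy product of two series gives $\norm{uv}_X\le\norm{u}_X\norm{v}_X$.

The operators $u\mapsto\bar u$ and $R$ preserve each $\Pol_n$ and are bounded on $C^0$, the latter because it is bounded from $L^2$ to $H^2\subset C^0$. Applying them term by term shows that they are bounded on $X$.

For $v\in\Pol_n$ we have
\[
\norm{v}_{\G_\lambda}\le(n+1)^2e^{\lambda(n+1)}\norm{v}_{L^2}\le C\rho^n\norm{v}_{L^\infty},
\]
and summing gives $\norm{u}_{\G_\lambda}\le C\norm{u}_X$. Finally, the component $u_n$ of $u$ of degree $n$ satisfies $\norm{u_n}_{L^\infty}\le C\norm{u_n}_{H^2}\le Ce^{-\lambda n}\norm{u}_{\G_\lambda}$. Thus the series of harmonic polynomials $\sum r^nu_n(\theta,\varphi)$ converges locally uniformly in the ball $\{r<e^\lambda\}\subset\R^3$. Its sum is harmonic, hence analytic, and equals $u$ on $\Sph$.
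\end{proof}

\section{Non-zonal steady states near the Rossby--Haurwitz flow}\label{proof}
In this section we prove Theorem \ref{main}. We rescale the equation, show that its leading part can be solved, and then apply the implicit function theorem.

\subsection{Setup}
For $u\in X$ and a real polynomial $f$, we set
\begin{equation}\label{ansatz}
\Psi=\Psi_*+\e\zeta,\qquad \zeta=Y_2^2+\bar u+\e u^\sharp,\qquad F(s)=-6s+\e f(s).
\end{equation}
Since $(\Delta+6)\Psi_*=4\gamma Y_1^0$ and $(\Delta+6)Y_2^2=0$, equation \eqref{steady} holds as soon as
\begin{equation}\label{reduced}
(\Delta+6)(\bar u+\e u^\sharp)=f(\Psi).
\end{equation}
Taylor's formula gives $f(\Psi)=f(\Psi_*)+\e f'(\Psi_*)(Y_2^2+\bar u)+\e^2Q$, where $Q\in X$ is the finite sum
\[
Q=f'(\Psi_*)u^\sharp+\sum_{j\ge2}\frac{\e^{j-2}}{j!}f^{(j)}(\Psi_*)\zeta^j .
\]
Define
\[
Tf=f(\Psi_*)+f'(\Psi_*)Y_2^2,\qquad
g(\e,u,f)=Tf+\e\big(f'(\Psi_*)\bar u+\e\bar Q+Q^\sharp\big).
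\]
As $\Psi_*$ is zonal and $Y_2^2$ has no zonal part,
\[
\bar g=f(\Psi_*)+\e f'(\Psi_*)\bar u+\e^2\bar Q,\qquad g^\sharp=f'(\Psi_*)Y_2^2+\e Q^\sharp,
\]
so that $\bar g+\e g^\sharp=f(\Psi)$. Averaging in $\varphi$ commutes with $\Delta$, and therefore \eqref{reduced} follows from
\begin{equation}\label{final}
(\Delta+6)u=g(\e,u,f).
\end{equation}
The advantage of this form is that $g(0,u,f)=Tf$ is linear in $f$ and does not involve $u$.

\subsection{Independence of the four conditions}
Let $\Pi$ be the $L^2$-orthogonal projection onto
\[
W=\operatorname{span}\{Y_2^0,\,Y_2^2,\,Y_4^2,\,Y_6^2\}.
\]
The first two of these components of $g$ must vanish for \eqref{final} to be solvable, and the last two determine the modes in Theorem \ref{main}. All four can be controlled through $f$.

\begin{lemma}\label{onto}
If $\beta^2+\gamma^2>0$, then $\Pi T$ maps the space of real polynomials onto $W$.
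\end{lemma}

\begin{proof}
Let $h\in W$ be orthogonal to $Tf$ for every polynomial $f$. We must show that $h=0$. By \eqref{harm}, we can write
\[
\Psi_*=p(z)=b_2(3z^2-1)+b_1z,\qquad h=A(3z^2-1)+(1-z^2)q(z)\cos2\varphi,
\]
with $(b_1,b_2)\ne(0,0)$, $A\in\R$ and $q$ an even polynomial. Integrating in $\varphi$, and absorbing non-zero constants into $A$ and $q$, we get
\[
0=\int_{-1}^1\Big(Af(p)(3z^2-1)+f'(p)(1-z^2)^2q\Big)\dd z .
\]
Since $3z^2-1=-\big(z(1-z^2)\big)'$, an integration by parts\footnote{The same integration by parts is used for another purpose in \cite[Section 4.2]{Nualart}.} yields
\begin{equation}\label{moment}
\int_{-1}^1G(p(z))\,w(z)\dd z=0,\qquad w(z)=(1-z^2)\big[Azp'(z)+(1-z^2)q(z)\big],
\end{equation}
for every polynomial $G=f'$. By the Weierstrass theorem, \eqref{moment} holds for every continuous $G$.

The substitutions $z\mapsto-z$ and $(p,A)\mapsto(-p,-A)$ preserve the form of \eqref{moment}, so we may assume $b_1,b_2\ge0$. If $b_1>0$, the maximum of $p$ on $[-1,1]$ is attained only at $z=1$. If $b_1=0$, it is attained only at $z=\pm1$, and $w$ is even. In both cases, if the polynomial $w$ is not zero, it has one strict sign at all points of $(-1,1)$ near the set where $p$ is maximal. The choice $G(s)=\max\{s-p(1)+\delta,0\}$, with $\delta>0$ small, then contradicts \eqref{moment}.

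Hence the bracket in \eqref{moment} vanishes identically. At $z=1$ it equals $A(6b_2+b_1)$, so $A=0$, and then $q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{onto}, there is a four-dimensional space $V$ of polynomials such that $\Pi T:V\to W$ is bijective. Put
\[
h_*=(6-\lambda_4)\kappa_4Y_4^2+(6-\lambda_6)\kappa_6Y_6^2
\]
and define $\Phi:\R\times X\times V\to X\times W$ by
\[
\Phi(\e,u,f)=\big(u-Rg(\e,u,f),\ \Pi g(\e,u,f)-h_*\big).
\]
By Lemma \ref{algebra}, $\Phi$ is a continuous polynomial map between Banach spaces, so it is smooth. The map
\[
\Phi(0,u,f)=(u-RTf,\ \Pi Tf-h_*)
\]
is affine. Its linear part is an isomorphism of $X\times V$ onto $X\times W$, because the second component determines $f$ and the first then determines $u$. It therefore has a zero $(u_0,f_0)$, which the implicit function theorem continues to a smooth, bounded curve $(u_\e,f_\e)$, $|\e|\le\e_0$, with $\Phi(\e,u_\e,f_\e)=0$.

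Let $g_\e=g(\e,u_\e,f_\e)$. Since $\Pi g_\e=h_*$, the function $g_\e$ is orthogonal to $Y_2^0$ and $Y_2^2$. By \eqref{inverse}, $u_\e=Rg_\e$ solves \eqref{final}. Thus the pair $(\Psi_\e,F_\e)$ given by \eqref{ansatz} solves \eqref{steady}. By Lemma \ref{algebra}, $\Psi_\e\in X$ is analytic and
\[
\norm{\Psi_\e-\Psi_*}_{\G_\lambda}\le C\e\,\norm{Y_2^2+\bar u_\e+\e u_\e^\sharp}_X\le M\e .
\]
Finally, for $n=4,6$,
\[
\langle\Psi_\e,Y_n^2\rangle=\e^2\langle Rg_\e,Y_n^2\rangle=\e^2\,\frac{\langle h_*,Y_n^2\rangle}{6-\lambda_n}=\kappa_n\e^2 .
\]
Zonal functions and harmonics of degree 2 are orthogonal to $Y_4^2$ and $Y_6^2$, which gives the last assertion. \qed

\begin{remark}
If a stream function of zero mean is preferred, subtract the mean of $\Psi_\e$ and translate the argument of $F_\e$ accordingly. All conclusions are unchanged.
\end{remark}

\section{Travelling waves near a rigid rotation}\label{rigid}
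The second theorem of \cite{Nualart} states that travelling waves whose vorticity is $H^4$-close to that of $\alpha Y_1^0$ are zonal, under the condition \eqref{spec} below. That statement needs the further hypothesis $c\ne\alpha a$, as Remark \ref{counter} shows. With this hypothesis, the coercivity argument of \cite{Nualart} can be shortened and works in $H^2$.

\begin{theorem}
Let $a=\frac12\sqrt{3/\pi}$, and let $\alpha,c,\gamma\in\R$ satisfy $c\neq\alpha a$ and
\begin{equation}\label{spec}
k:=2a(\alpha+2\gamma)\ne\lambda_n(\alpha a-c)\qquad\text{for all }n\ge1 .
\end{equation}
Then every solution $\Omega(\theta,\varphi-ct)$ of \eqref{euler} with $\norm{\Omega+2\alpha Y_1^0}_{H^2}$ sufficiently small is zonal.
\end{theorem}

\begin{proof}
We have $Y_1^0=az$ and $\nabla^\perp u\cdot\nabla v=\partial_zu\,\partial_\varphi v-\partial_\varphi u\,\partial_zv$. For $\omega=\Omega+2\alpha Y_1^0$ and $\psi=\Delta^{-1}\omega$, equation \eqref{euler} becomes
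\begin{equation}\label{wave}
(\alpha a-c+k\Delta^{-1})\partial_\varphi\omega=-\nabla^\perp\psi\cdot\nabla\omega=-\partial_z\bar\psi\,\partial_\varphi\omega-\nabla^\perp\psi^\sharp\cdot\nabla\omega .
\end{equation}
The multipliers $\alpha a-c-k/\lambda_n$ are non-zero and have a non-zero limit, so the $L^2$ norm of the left side controls $\norm{\partial_\varphi\omega}_{L^2}$. Integrating $\partial_z\big((1-z^2)\partial_z\bar\psi\big)=\bar\omega$ from the nearer pole gives $|\partial_z\bar\psi|\le\norm{\omega}_{L^\infty}$. Moreover, $\norm{\nabla\psi^\sharp}_{L^4}\lesssim\norm{\omega^\sharp}_{L^2}\le\norm{\partial_\varphi\omega}_{L^2}$. Therefore
\[
\norm{\partial_\varphi\omega}_{L^2}\lesssim\big(\norm{\omega}_{L^\infty}+\norm{\nabla\omega}_{L^4}\big)\norm{\partial_\varphi\omega}_{L^2}\lesssim\norm{\omega}_{H^2}\norm{\partial_\varphi\omega}_{L^2},
\]
and $\partial_\varphi\omega=0$ if $\norm{\omega}_{H^2}$ is small.
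\end{proof}

\begin{remark}\label{counter}
If $c=\alpha a$, then \eqref{spec} says that $k\ne0$, and \eqref{wave} reads $\nabla^\perp\psi\cdot\nabla(\omega-kz)=0$. For $n\ge2$, the classical Rossby--Haurwitz wave $\psi=kz/(\lambda_n-2)+\delta Y_n^1$ solves this equation, since $\omega-kz=-\lambda_n\psi$. Taking $n$ large and then $\delta\ne0$ small gives non-zonal solutions with $\norm{\omega}_{H^4}$ arbitrarily small.
\end{remark}

\end{document}
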